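\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\sc #1.} }{\hfill$\square$\par\medskip}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\L{\mathscr L}\def\A{\mathscr A}
\def\p{\partial}\def\eps{\varepsilon}
\begin{document}
\title{Estimates for all times for Geman--Yor Processes\\ with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two-sided bounds for the fundamental solution of the degenerate parabolic equation of Arithmetic Average Asian options, with bounded measurable coefficients. The bounds hold on the whole support, contain the same value function on both sides, and have the optimal constants in the exponent. For autonomous operators without lower order terms we also prove matching bounds which are uniform for all times and decay like $t^{-3/2}$. We show that the uniform bounds fail for time dependent coefficients, and that they cannot have the exponential constants of the first result.
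\end{abstract}

\section{Introduction}

Aronson \cite{Ar}, building on the work of Nash \cite{Na} and Moser \cite{Mo}, proved that the fundamental solution of a uniformly parabolic equation $\p_tu=\mathrm{div}(a\nabla u)$ in $\R^N$ satisfies
\begin{equation}\label{aronson}
\frac{c}{(t-s)^{N/2}}\,e^{-C\frac{|x-\xi|^2}{t-s}}\le\Gamma(x,t;\xi,s)\le\frac{C}{(t-s)^{N/2}}\,e^{-c\frac{|x-\xi|^2}{t-s}}.
\end{equation}
The coefficients need only be measurable, and the constants do not depend on $t-s$. For subelliptic operators the Euclidean distance gives way to a control distance \cite{VSC}. When a drift is needed in the H\"ormander condition, the exponent becomes the value function of an optimal control problem. For Kolmogorov operators with measurable coefficients, see \cite{LPP,AR,AIN,DN}.

In this article we look for the counterpart of \eqref{aronson} for the operator
\begin{equation}\label{L}
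\L u=X(aXu+b_1u)+b_2Xu+b_0u+Yu,\qquad X=x\p_x,\quad Y=x\p_y-\p_t,
\end{equation}
on $\R^+\times\R^2$. Given $z=(x,y,t)$ and $z_0=(x_0,y_0,t_0)$, we always write
\[
\tau=t-t_0,\qquad D=y_0-y,\qquad v=\log x,\qquad v_0=\log x_0 .
\]
For $\tau>0$ the value function is the least cost $\int\omega^2$ of a path $\dot z=\omega X+Y$ from $z$ to $z_0$, that is
\begin{equation}\label{Psi}
\Psi=\Psi(z;z_0)=\inf\Big\{\int_0^\tau\dot\gamma^2\,ds:\ \gamma(0)=v,\ \gamma(\tau)=v_0,\ \int_0^\tau e^{\gamma}ds=D\Big\}.
\end{equation}
It is finite exactly when $D>0$. Cibelli, Polidoro and Rossi \cite{CPR} computed $\Psi$. Their main theorem states that, for $0<\eps<1$, $\tau\le T$ and $D>\eps x_0\tau$,
\begin{equation}\label{old}
\frac{c_{\eps,T}}{x_0^2\tau^2}\,e^{-C\Psi(x,y+\eps x_0\tau,t-\eps\tau;z_0)}\le\Gamma(z;z_0)\le
\frac{C_{\eps,T}}{x_0^2\tau^2}\,e^{-c\Psi(x,y-\eps x_0,t+\eps;z_0)} .
\end{equation}
There $b_0=b_1=0$, the coefficients are smooth, and $Xa$, $Xb_2$ are bounded. Because of the shifts, the two sides of \eqref{old} do not match: for a given $\eps$ the upper bound does not tend to zero as $D\to0$ or as $\tau\to0$. We remove the shifts, the regularity assumptions and, in the autonomous case without lower order terms, the dependence on $T$.

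The article is organized as follows. Section 1.1 contains the statements, and Section 1.2 relates them to option pricing and to earlier work. In Section 2 we construct $\Gamma$. Sections 3 and 4 contain the lower and the upper bound for general coefficients. Section 5 prepares the study of large times, which is carried out in Section 6. Section 7 contains the counterexamples.

\subsection{Invariance properties and main results}

We assume only that the coefficients are real measurable functions of $(x,y,t)$ such that
\begin{equation}\label{hyp}
0<\lambda\le a\le\Lambda,\qquad |b_0|,|b_1|,|b_2|\le B.
\end{equation}
This class of operators, and the function $\Psi$, are invariant under the left translations
\[
z_0\circ z=(x_0x,\ y_0+x_0y,\ t_0+t).
\]
We write $q=(x,y)$ and use the measure $d\mu=dv\,dy$, with $L^2=L^2(\mu)$. The adjoint of $\L$ is $\L^*u=X(aXu-b_2u)-b_1Xu+b_0u-Yu$, and the reflection $(y,t)\mapsto(-y,-t)$ brings it back to the form \eqref{L}. Hence every statement on $\L$ has a counterpart for $\L^*$.

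The \emph{fundamental solution} $\Gamma(z;z_0)$ is the kernel, with respect to $dx_0\,dy_0$ and continuous for $\tau>0$, of the solution operator of the Cauchy problem in $L^2$. Its existence and uniqueness are proved in Proposition \ref{exist}.

\begin{theorem}\label{th1}
Assume \eqref{hyp} and let $\tau>0$. If $D\le0$, then $\Gamma(z;z_0)=0$. If $D>0$, then
\begin{equation}\label{main1}
\frac{1}{x_0^2\tau^2}\exp\Big(-\frac{\Psi}{4\lambda}-CR\Big)\le\Gamma(z;z_0)\le
\frac{1}{x_0^2\tau^2}\exp\Big(-\frac{\Psi}{4\Lambda}+CR\Big),
\end{equation}
where $R=\log(2+\Psi)+\sqrt{\tau\Psi}+\tau$ and $C$ depends only on $\lambda,\Lambda,B$.
\end{theorem}

Note that $R\le\delta\Psi+C_\delta(1+\tau)$ for every $\delta>0$. Since appending a segment with $\omega=0$ to a path costs nothing, \eqref{main1} implies \eqref{old}. For constant $a$ the theorem gives
\begin{equation}\label{varadhan}
\log\big(x_0^2\tau^2\Gamma\big)=-\frac{\Psi}{4a}+O(R),
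\end{equation}
so the constants $1/(4\lambda)$ and $1/(4\Lambda)$ are optimal.

The term $\tau$ in $R$ is unavoidable in the presence of lower order terms. Our main result is the following estimate, in which no such loss occurs. We set
\[
\ell=1+\log^+\frac Dx+\log^+\frac D{x_0}.
\]

\begin{theorem}\label{th2}
Let $b_0=b_1=b_2=0$, and let $a=a(x,y)$ be measurable with $\lambda\le a\le\Lambda$. There are positive constants $c^\pm,C^\pm$, depending only on $\lambda$ and $\Lambda$, such that for all $\tau>0$ and $D>0$
\begin{equation}\label{main2}
\frac{c^-}{x_0D\tau}\min\Big\{1,\frac{\ell}{\sqrt\tau}\Big\}e^{-C^-\Psi}\le\Gamma(z;z_0)\le
\frac{C^+}{x_0D\tau}\min\Big\{1,\frac{\ell}{\sqrt\tau}\Big\}e^{-c^+\Psi}.
\end{equation}
\end{theorem}

In view of \eqref{aronson} one would expect \eqref{main2} to hold for time dependent $a$. In view of \eqref{main1} one would expect every $c^+<1/(4\Lambda)$ to be admissible. Both expectations are wrong.

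\begin{proposition}\label{counter}
Let $b_0=b_1=b_2=0$.
\begin{itemize}
\item[\rm i)] There are coefficients $a(x,t)$, arbitrarily close to $1$ in $L^\infty$, for which the upper bound in \eqref{main2} fails for every choice of the constants. The same is true of the lower bound.
\item[\rm ii)] The constant $c^+$ in Theorem \ref{th2} necessarily satisfies $c^+\le\lambda/(4\Lambda^2)$.
\end{itemize}
\end{proposition}

We do not determine the best constants $c^+$ and $C^-$ in \eqref{main2}.

\subsection{Applications to Finance}

Let $\Gamma^\alpha$ be the fundamental solution of the Black--Scholes operator $\alpha X^2+Y$, with $\alpha$ constant. By Theorem \ref{th1}, for all $\lambda'<\lambda$, $\Lambda'>\Lambda$ and $T>0$ there is $C$ such that
\begin{equation}\label{compare}
C^{-1}\Gamma^{\lambda'}(z;z_0)\le\Gamma(z;z_0)\le C\,\Gamma^{\Lambda'}(z;z_0),\qquad 0<\tau\le T .
\end{equation}
The three kernels are evaluated at the same points. Therefore the price of any Arithmetic Average Asian claim with non-negative payoff lies between fixed multiples of two Black--Scholes prices of the same claim. This covers a local volatility $\sigma$ with $\sigma$, $1/\sigma$, $X\sigma$ bounded and a bounded interest rate $r$: take $a=\sigma^2/2$, $b_1=0$, $b_2=r-a-Xa$, $b_0=-r$.

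In the setting of Theorem \ref{th2}, \eqref{compare} holds for all maturities, with suitable $\lambda',\Lambda',C$. Indeed, the dilation $(y,t)\mapsto(\alpha y,\alpha t)$ reduces $\Gamma^\alpha$ to $\Gamma^1$ and divides $\Psi$ by $\alpha$.

\subsubsection{Comparison with literature}

Anceschi, Muzzioli and Polidoro \cite{AMP} extended the existence of $\Gamma$ and the bounds \eqref{old} to coefficients that are locally H\"older continuous together with their $x$-derivatives. For constant coefficients $\Gamma$ is given by Yor's formula \cite{Yor} in terms of the Hartman--Watson density, whose asymptotics are known more precisely than our bounds, see \cite{MY,Pi}. In particular, the rate $\tau^{-3/2}$ is classical in that case. Also for constant coefficients, Pagliarani and Polidoro \cite{PP} derived a Varadhan formula of the type \eqref{varadhan} from inequalities that they checked numerically.

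The upper bound in \eqref{main1} follows the method of Aronson and Davies \cite{Da}, with the value function as a weight, as in \cite{CPR}. For the lower bound we average $\log u$ over a family of paths. This idea goes back to Nash and Moser; see \cite{NS} for sharp parabolic bounds and \cite{DMNZ,DN} for kinetic equations. What is specific here is a family that remains efficient up to the boundary $D=0$.

Theorem \ref{th2} rests on Lamperti's time change \cite{La}, which we apply to variable coefficients, and on a local limit theorem for the resulting clock. It also uses the time regularity of the semigroup. For invariant sub-Laplacians with centered drift on Lie groups, such regularity is due to Dungey \cite{Du}.

Throughout, $c$ and $C$ denote positive constants depending only on $\lambda,\Lambda,B$, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Degenerate Hypoelliptic Operators}

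A \emph{solution} of $\L u=0$ is a distributional solution such that, locally, $u\in L^\infty_tL^2_q$ and $Xu\in L^2$. For $0<r\le1/2$ we set
\[
H_r(z)=\big\{|x'-x|<rx,\ |t'-t|<r^2,\ |y'-y+x(t'-t)|<r^3x\big\},\qquad z^s=(x,y+sx,t-s).
\]

\begin{proposition}\label{local}
Solutions are locally H\"older continuous, with H\"older norm controlled by the local $L^2$ norm. There are $\Delta,\vartheta\in\,]0,1[$, depending only on $\lambda,\Lambda,B$, such that every solution in $H_r(z)$ satisfies
\begin{gather}
u(z)^2\le\frac{C}{xr^6}\int_{H_r(z)\cap\{t'<t\}}u^2\,d\mu\,dt',\label{moser}\\
\sup_{H_{\vartheta r}(z^{\Delta r^2})}u\le C\inf_{H_{\vartheta r}(z)}u\qquad\text{if }u\ge0.\label{harnack}
\end{gather}
\end{proposition}

\begin{proof}
Consider the kinetic equation
\[
\mathrm{div}_{\mathbf x}(\mathbf A\nabla_{\mathbf x}U)+\mathbf b\cdot\nabla_{\mathbf x}U+\mathbf x\cdot\nabla_{\mathbf y}U=\p_tU,
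\]
with $\mathbf A$ symmetric and uniformly elliptic and $\mathbf A,\mathbf b$ bounded and measurable. For this equation, in any dimension, the $L^2$--$C^\alpha$ estimate and the Harnack inequality between a small cylinder and its translate to the past are proved in \cite[Theorems 3 and 4]{GIMV}. We reduce our statements to these.

By invariance we take $z=(1,0,0)$. For $1/2<x<3/2$ our equation reads
\[
\p_x(\tilde a\p_xu+\tilde b_1u)+\tilde b_2\p_xu+\tilde b_0u+Yu=0,
\]
with bounded coefficients and $\tilde a=x^2a$. Add two variables $(\hat x,\hat y)$. Then $U=e^{\hat x}u$ solves the kinetic equation with
\[
\mathbf A=\begin{pmatrix}\tilde a&\tilde b_1\\ \tilde b_1&K\end{pmatrix},\qquad \mathbf b=(\tilde b_2-\tilde b_1,\ \tilde b_0-K),
\]
and $\mathbf A$ is uniformly elliptic for a large constant $K$. Kinetic scaling concludes the proof.
\end{proof}

Convolution in $(y,t)$ commutes with $X$ and $Y$. Regularizing in this way we obtain the chain rule
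\begin{equation}\label{chain}
\frac d{dt}\int\beta(u)\rho\,d\mu=\int\Big(-\beta(u)Y\rho-(aXu+b_1u)X(\beta'(u)\rho)+(b_2Xu+b_0u)\beta'(u)\rho\Big)d\mu
\end{equation}
for every solution $u$, every $\beta\in C^2$, and every Lipschitz $\rho$ with compact support in $q$. To remove the condition on the support we use the cut-off functions $\chi_n=\chi(v/n)\chi(e^{-3n}y)$, where $\chi\in C_0^\infty(]-2,2[)$ and $\chi=1$ on $[-3/2,3/2]$. They satisfy $|X\chi_n|+|Y\chi_n|\le C/n$.

\begin{proposition}\label{exist}
For $\varphi\in L^2$ and $t_0\in\R$ there is a unique solution $u\in C([t_0,\infty[;L^2)$ with $Xu\in L^2_{\rm loc}([t_0,\infty[;L^2)$ and $u(t_0)=\varphi$. It is given by
\[
u(z)=P(t,t_0)\varphi(q)=\int p(z;q_0,t_0)\varphi(q_0)\,d\mu(q_0),
\]
where $p\ge0$ is continuous for $t>t_0$, and solves $\L p=0$ in $z$ and $\L^*p=0$ in $z_0$. Thus $\Gamma=p/x_0$.
\end{proposition}

\begin{proof}
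Let $V=\{f\in L^2:Xf\in L^2\}$. Since $x\p_y$ is skew-symmetric, Lions' theorem \cite{Li} gives a solution in $L^2(t_0,T;V)$. Let $u_n$ be obtained from $u$ by convolution in $y$ and multiplication by $\chi(v/n)$. Both operations commute with $Y$. Hence $u_n\to u$ in $L^2_tV$, $Yu_n\to Yu$ in $L^2_tV'$, and $\p_tu_n\in L^2_tV'$, so that
\[
\tfrac d{dt}\|u_n\|^2=-2\langle Yu_n,u_n\rangle .
\]
The same identity for $u_n-u_m$ gives continuity in $L^2$. In the limit we get the energy identity, and so uniqueness. Its polarized form shows that $P(t,t_0)^*$ solves the backward problem for $\L^*$. Positivity follows from \eqref{chain}, with $\beta$ approximating $(u_-)^2$, and Gronwall's lemma.

By Proposition \ref{local}, $P(t,s)\varphi(q)=\langle k_{z,s},\varphi\rangle$, where $z\mapsto k_{z,s}\in L^2$ is continuous for $t>s$. Define $k^*_{z_0,s}$ in the same way for the adjoint. Then $p(z;z_0)=\langle k_{z,s},k^*_{z_0,s}\rangle$, with any $s\in\,]t_0,t[$, has all the required properties.
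\end{proof}

\begin{lemma}\label{seed}
For $r\le1/2$ there is a point $\zeta_0\in H_r(z_0)$, at time $t_1=t_0+\Delta r^2$, such that $p(\zeta_0;z_0)\ge c/(x_0r^4)$.
\end{lemma}

\begin{proof}
We use Aronson's extension argument. Let $E$ be the section of $H_r(z_0)$ at time $t_1$. Set $U=P(t_1,\cdot)^*1_E$ before $t_1$ and $U=1$ after $t_1$. In $H_r(z_0)$ this function solves the adjoint equation, with the lower order coefficients replaced by $0$ after $t_1$. The adjoint form of \eqref{harnack} gives
\[
1\le CU(z_0)=C\int_Ep(q,t_1;z_0)\,d\mu(q),
\]
and $\mu(E)\le Cx_0r^4$.
\end{proof}

\section{The Optimal Control Problem and the Lower Bound}

\subsection{The value function}

In this section $\tau,D>0$. The infimum in \eqref{Psi} is attained by the direct method. Minimizers solve $\ddot\gamma=\mathrm{const}\cdot e^\gamma$, so they are smooth.

If $\gamma$ has energy $\mathcal E=\int\dot\gamma^2$ on an interval of length $\theta$, then
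\begin{equation}\label{osc}
\mathrm{osc}\,\gamma\le\sqrt{\theta\mathcal E},\qquad \max e^\gamma\le e\,(\theta^{-1}+\mathcal E)\int e^\gamma .
\end{equation}
The second inequality follows from the first, applied on a subinterval of length $(\theta^{-1}+\mathcal E)^{-1}$ containing a maximum point. Hence, with $m=\log(D/\tau)$,
\begin{equation}\label{basic}
|v-v_0|,\ |v-m|,\ |v_0-m|\le\sqrt{\tau\Psi},\qquad \max\{x,x_0\}\le eD(\tau^{-1}+\Psi).
\end{equation}

\begin{lemma}\label{stable}
The function $\Psi$ is locally Lipschitz in $\{\tau,D>0\}$. There is an absolute constant $c_0>0$ such that, if
\[
r\le r_0:=c_0\,\frac{\min\{1,\sqrt\tau\}}{1+\Psi},
\]
then $|\Psi(\zeta;\zeta_0)-\Psi(z;z_0)|\le1$ for all $\zeta\in H_r(z)$ and $\zeta_0\in H_r(z_0)$.
\end{lemma}

\begin{proof}
Rescaling time, we see that $J=\tau\Psi$ is a function of $(v,v_0,m)$. It is the least energy on $[0,1]$ under the constraint $\int e^\gamma=e^m$. We claim that $\log(1+\sqrt J)$ is Lipschitz on $\R^3$.

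Let $\gamma$ be a minimizer, $\delta=1/(4+4J)$ and $\psi(s)=\min\{1,s/\delta,(1-s)/\delta\}$. Then $\|\dot\psi\|_2\le3(1+\sqrt J)$. The oscillation of $\gamma$ on $[0,2\delta]$ and on $[1-2\delta,1]$ is at most $1$, so the set $\{\psi=1\}$ carries at least one quarter of $\int e^\gamma$. Therefore
\[
\int e^{\gamma+k\psi}\ge e^{m+k/8},\qquad \int e^{\gamma-k\psi}\le e^{m-k/8},\qquad 0\le k\le1 .
\]
Now change each of $v,v_0,m$ by at most $\eps\le1/16$. We correct the end points by adding an affine function, and then the integral by adding $k\psi$ with $|k|\le16\eps$. This multiplies $1+\|\dot\gamma\|_2$ by at most $1+50\eps$, which proves the claim.

Let primes denote the quantities of the pair $(\zeta,\zeta_0)$. For some $|s|,|s_0|<r^2$ we have $\tau'=\tau-s-s_0$ and $|D'-D+xs+x_0s_0|\le r^3(x+x_0)$. By \eqref{basic}, $e^{v-m}\le e(1+J)$ and $|1-e^{v-m}|\le C(\sqrt J+J)$, and likewise for $v_0$. Thus
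\[
|e^{m'-m}-1|\le\frac C\tau\Big(r^2(\sqrt J+J)+r^3(1+J)\Big)\le Cc_0r .
\]
The claim gives $|\sqrt{J'}-\sqrt J|\le Cr(1+\sqrt J)$, whence $|J'-J|\le Cc_0\tau$. As $|\tau/\tau'-1|\le Cc_0^2(1+\Psi)^{-2}$, we find $|\Psi'-\Psi|\le Cc_0$. All the constants here are absolute.
\end{proof}

\begin{lemma}\label{Psilarge}
If $\tau\ge1$, then $1+\Psi\asymp1+(x+x_0)/D+\ell^2/\tau$.
\end{lemma}

\begin{proof}
We may take $D=1$. The lower bound for $\Psi$ follows from \eqref{basic}. For the upper bound, since the energy is convex, it suffices to find two paths with the given end points and the required energy, one with $\int e^\gamma\ge1$ and one with $\int e^\gamma\le1$.

The first is piecewise affine and equals $\log3$ on the middle third of $[0,\tau]$. The second is $v-2\log(1+2xs)-ks$ on $[0,\tau/2]$, and is defined symmetrically on $[\tau/2,\tau]$ with $v_0,x_0,k_0$. One of the slopes $k,k_0\ge0$ is zero, and the other makes the path continuous. Both energies are at most
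\[
C(x+x_0)+C(1+v^2+v_0^2+\log^2\tau)/\tau\le C(1+x+x_0+\ell^2/\tau).
\]
\end{proof}

\subsection{A global Harnack inequality}

\begin{lemma}\label{tube}
Let $u\ge0$ be a solution in a half-space $\{t>T_0\}$ containing $H_r(z_0)$, where $r\le1/2$ and $6r^2(\tau^{-1}+\Psi)\le1$. With $R'=\log(\tau/r^2)+\sqrt{\tau\Psi}+\tau$ we have
\[
\inf_{H_r(z_0)}u\le\exp\Big(\frac\Psi{4\lambda}+CR'\Big)\sup_{H_r(z)}u .
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a minimizer, $\bar x=e^\gamma$ and $\bar y(s)=y+\int_0^s\bar x$. We perturb this path by a random diffeomorphism of the $y$-axis.

{\bf Step 1.} We first cover $[y,y_0]$. Put
\[
\delta(\eta)=\min\{\eta-y+xr^2,\ y_0-\eta+x_0r^2\}.
\]
By \eqref{basic}, $\delta(y)=xr^2$ and $\delta(y_0)=x_0r^2$. Define $\eta_0=y$, $\delta_j=\delta(\eta_j)/4$ and $\eta_{j+1}=\eta_j+\delta_j$, and keep the indices with $\eta_j\le y_0$. By \eqref{basic}, their number is at most $C(1+\int_y^{y_0}d\eta/\delta)\le CR'$.

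On $W_j=[\eta_j-2\delta_j,\eta_j+2\delta_j]$ we have $2\delta_j\le\delta\le6\delta_j$. So the $W_j$ have bounded overlap, and intersecting ones have comparable lengths. Let $I_j=\bar y^{-1}(W_j)$, let $\theta_j$ be its length, and let $\Psi_j$ be the energy of $\gamma$ on it. By \eqref{osc} and the Cauchy--Schwarz inequality,
\begin{equation}\label{sums}
\delta_j^{-2}\int_{I_j}\bar x^2\,ds\le C(\theta_j^{-1}+\Psi_j),\qquad \sum_j\big(1+\theta_j+\sqrt{\theta_j\Psi_j}\big)\le CR'.
\end{equation}

{\bf Step 2.} Let $\xi_j,\xi_j'$ be independent random variables with a common even density $\varrho^2$, where $\varrho\in C_0^\infty(]-1,1[)$. With a small absolute constant $\kappa$, set
\[
\sigma_j^2=\min\Big\{1,\frac{\theta_j}{\sqrt{1+\theta_j\Psi_j}}\Big\},\qquad
h(\eta)=\kappa\sum_j\sigma_j\,\chi\Big(\frac{\eta-\eta_j}{\delta_j}\Big)\big(\delta_j\xi_j+(\eta-\eta_j)\xi_j'\big).
\]
Then $|h^{(i)}|\le C\kappa\sum_j\sigma_j\delta_j^{1-i}1_{W_j}$ for $i=0,1,2$, and in particular $|h'|\le1/2$. Define
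\[
q(s)=\big(\bar x(1+h'(\bar y)),\ \bar y+h(\bar y)\big),\qquad \omega_1=\frac{\bar x\,h''(\bar y)}{1+h'(\bar y)} .
\]
The path $(q(s),t-s)$ is an integral curve of $(\dot\gamma+\omega_1)X+Y$.

If $y\in W_j$, then $\delta_j\le xr^2/2$. Since $\bar x\ge x/e$ on $[0,6r^2]$, this forces $\theta_j\le6r^2$. Hence $|h'(y)|\le C\kappa r$ and $|h(y)|\le C\kappa xr^3$. For small $\kappa$ the path therefore starts in $H_r(z)$. By the same argument it ends in $H_r(z_0)$.

As $\E h''=0$, we have $\E\omega_1=-\bar x\,\E[h'h''/(1+h')]$, so $|\E\omega_1|\le C\bar x\sum_j\sigma_j^2\delta_j^{-1}1_{I_j}$. Now \eqref{sums} gives
\begin{equation}\label{cost}
\E\int_0^\tau\omega_1^2\le C\sum_j\sigma_j^2(\theta_j^{-1}+\Psi_j)\le CR',\qquad
\int_0^\tau|\dot\gamma\,\E\omega_1|\le C\sum_j\sqrt{\theta_j\Psi_j}\le CR'.
\end{equation}

{\bf Step 3.} Given $s$, choose $j$ with $|\bar y(s)-\eta_j|\le\delta_j$, and condition on all the variables except $\xi_j,\xi_j'$. Then
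\[
q(s)=\kappa\sigma_j\big(\bar x\xi_j',\ \delta_j\xi_j+(\bar y-\eta_j)\xi_j'\big)+\mathrm{const}.
\]
The inverse of this affine map satisfies $|X\xi_j|+|X\xi_j'|\le C/\sigma_j$ on the support of $q(s)$. It follows that $q(s)$ has a compactly supported density $\rho(\cdot,t-s)$ with respect to $\mu$, smooth in all variables. The conditional density satisfies $\int(X\rho)^2/\rho\,d\mu\le C\sigma_j^{-2}$, and by convexity so does $\rho$.

Put $S=X\rho/\rho$ and $\omega=\dot\gamma+\E[\omega_1\,|\,q(s)]$, regarded as functions of $(q,t-s)$. Write $\langle f\rangle=\iint f\rho\,d\mu\,ds$. Differentiating $\E f(q(s))$ for test functions $f$ gives $Y\rho+X(\omega\rho)=0$. By \eqref{sums} and \eqref{cost},
\begin{equation}\label{averages}
\langle S^2\rangle\le C\sum_j\frac{\theta_j}{\sigma_j^2}\le CR',\qquad
\langle\omega^2\rangle\le\Psi+CR',\qquad
\langle\omega S\rangle=\langle(\omega-\dot\gamma)S\rangle\le CR'.
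\end{equation}
The equality holds because $\int X\rho\,d\mu=0$. Moreover $\langle|\omega|\rangle\le(\tau\langle\omega^2\rangle)^{1/2}\le CR'$.

{\bf Step 4.} Apply \eqref{chain} with $\beta(u)=\log(u+\eps)$, and put $g=X\beta(u)$ and $k=u/(u+\eps)\in[0,1]$. The right hand side is the integral against $\rho\,d\mu$ of
\[
ag^2-(\omega+aS-b_1k-b_2)g-b_1kS+b_0k\ \ge\ -\frac{\omega^2}{4\lambda}-\frac{\omega S}2-C(1+|\omega|+S^2),
\]
where we minimized in $g$. We integrate from $t_0$ to $t$, use \eqref{averages}, and let $\eps\to0$.
\end{proof}

\begin{proposition}\label{global}
If $u\ge0$ is a solution in $\{t>T_0\}$ and $t>t_0>T_0$, then
\[
u(z_0)\le\Big(1+\frac{\tau}{t_0-T_0}\Big)^{C}\exp\Big(\frac\Psi{4\lambda}+CR\Big)u(z).
\]
\end{proposition}

\begin{proof}
Take $r=\min\{r_0,\frac12\sqrt{t_0-T_0}\}$, $\zeta=z^{\Delta r^2}$ and $\zeta_0=z_0^{-\Delta r^2}$. By \eqref{harnack},
\[
u(z_0)\le C\inf_{H_{\vartheta r}(\zeta_0)}u,\qquad \sup_{H_{\vartheta r}(\zeta)}u\le Cu(z).
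\]
By Lemma \ref{stable}, $\Psi(\zeta;\zeta_0)\le\Psi+1$. It remains to apply Lemma \ref{tube} to $\zeta,\zeta_0$ with radius $\vartheta r$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th1}]
Take $\zeta_0$ from Lemma \ref{seed} with $r=r_0$. Then $p(\zeta_0;z_0)\ge c/(x_0\tau^2)$ and $\Psi(z;\zeta_0)\le\Psi+1$. Apply Proposition \ref{global} to $p(\cdot\,;z_0)$ at the points $z,\zeta_0$, with $T_0=t_0$, and note that $\log(1+\tau/(\Delta r_0^2))\le CR$.
\end{proof}

\section{Upper Bound and Proof of Theorem \ref{th1}}

\begin{lemma}\label{davies}
Let $E,F\subset\R^+\times\R$ be open and relatively compact. Suppose that $\Psi(q,t;q_0,t_0)\ge K\ge0$ for all $q\in F$ and $q_0\in E$. Then
\[
\|1_FP(t,t_0)1_E\|_{L^2\to L^2}\le\exp\Big(-\frac K{4\Lambda}+C\sqrt{\tau K}+C\tau\Big).
\]
\end{lemma}

\begin{proof}
For times larger than $t_0$, set $\phi(\zeta)=\min\{K,\inf_{q_0\in E}\Psi(\zeta;q_0,t_0)\}$. By \eqref{basic}, $\Psi\to\infty$ locally uniformly as $D\to0$. Hence $\phi$ is locally Lipschitz by Lemma \ref{stable}. At each point of $E$ it vanishes for times close to $t_0$.

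Following the field $\omega X+Y$ for a time $h$ costs $\omega^2h$. Therefore, almost everywhere, $\omega^2+\omega X\phi+Y\phi\ge0$ for all $\omega\in\R$, that is $(X\phi)^2\le4Y\phi$.

Let $u=P(\cdot,t_0)1_E\varphi$ and $0<\delta\le1$. Put $\kappa=1/(4\Lambda(1+\delta))$, $g=\kappa X\phi$ and $w=Xu+gu$. Apply \eqref{chain} with $\beta=u^2/2$ and $\rho=\chi_ne^{2\kappa\phi}$. Apart from terms whose integrals vanish as $n\to\infty$, the integrand is $\rho$ times
\[
-a(w^2-g^2u^2)-b_1u(w+gu)+b_2u(w-gu)+(b_0-\kappa Y\phi)u^2 .
\]
This is at most $\big(\Lambda(1+\delta)g^2-\kappa Y\phi+C/\delta\big)u^2\le Cu^2/\delta$. Thus $\|1_Fu(t)\|\le e^{-\kappa K+C\tau/\delta}\|\varphi\|$, and we choose $\delta=\min\{1,\sqrt{\tau/K}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Letting $K\to\infty$ in Lemma \ref{davies}, we find $p=0$ for $D<0$, and by continuity for $D=0$.

Let $D>0$ and $r=r_0$. Denote by $F_s$ and $E_{s_0}$ the sections of $H_r(z)$ and $H_r(z_0)$ at times $s$ and $s_0$. By Lemmas \ref{stable} and \ref{davies},
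\[
\|1_{F_s}P(s,s_0)1_{E_{s_0}}\|\le M:=e^{-\Psi/(4\Lambda)+CR}.
\]
Apply the adjoint form of \eqref{moser} to $P(s,\cdot)^*1_{F_s}\varphi$ at $z_0$. By duality, $\|p(\cdot,s;z_0)\|_{L^2(F_s)}\le CMx_0^{-1/2}r^{-2}$. Then \eqref{moser} at $z$ gives
\[
p(z;z_0)\le CM(xx_0)^{-1/2}r^{-4}.
\]
Finally $r^{-4}\le\tau^{-2}e^{CR}$, and $x_0/x\le e^{R}$ by \eqref{basic}.
\end{proof}

\section{Stochastic Theory and Time Regularity}

In Sections 5 and 6 we assume the hypotheses of Theorem \ref{th2}. We write $P_t=P(t,0)$, $p_t(q,q')=p(q,t;q',0)$, $\Psi_t(q,q')=\Psi(q,t;q',0)$ and $D=y'-y$. The semigroup $P_t$ has generator $\A=X(aX)+x\p_y$. By \eqref{chain} it is contractive on $L^2$ and on $L^\infty$.

\emph{We may assume that $a$ is smooth, and constant outside a compact subset of $\R^+\times\R$.} Indeed, let such coefficients $a_n\in[\lambda,\Lambda]$ converge to $a$ almost everywhere. By the energy estimate and uniqueness, the solutions of the Cauchy problems converge weakly. Hence \eqref{main2} passes to the limit.

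Proposition \ref{global} and its adjoint give, for $t\ge1$ and $1\le s\le2$,
\begin{equation}\label{H}
p_t(q,q')\le e^{C(1+\Psi_s(\tilde q,q))}p_{t+s}(\tilde q,q'),\qquad
p_t(q,q')\le e^{C(1+\Psi_s(q',\tilde q))}p_{t+s}(q,\tilde q).
\end{equation}

\subsection{The average as a time variable}

Let $(S_t,A_t)$ be the diffusion with generator $\A$, started at $q$. For $\varphi\in C_0^\infty$, the function $P_t\varphi$ is bounded, is smooth for $t>0$ by H\"ormander's theorem, and satisfies $\|P_t\varphi-\varphi\|_\infty\le t\|\A\varphi\|_\infty$. By It\^o's formula, $p_t(q,\cdot)$ is then the density of $(S_t,A_t)$ with respect to $\mu$.

Let $T(\eta)$ be the time at which $A$ reaches $\eta>y$. In the time $\eta$, the process $S_{T(\eta)}$ has generator $\p_x(a(x,\eta)x\p_x)$. With $x=|\zeta|^2/4$, this is the radial part of the uniformly elliptic operator
\[
\mathrm{div}\big(a(|\zeta|^2/4,\eta)\nabla\big),\qquad \zeta\in\R^2 .
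\]
The planar diffusion does not explode and does not hit the origin, near which $a$ is constant. So $T(\eta)=\int_y^\eta d\eta'/S_{T(\eta')}$ is finite. Let $G(q,q')\,dx'$ be the law of $S_{T(y')}$. Integrating \eqref{aronson} over circles, we find
\begin{equation}\label{G}
\frac cD\,e^{-C(x+x')/D}\le G(q,q')\le\frac CD\,e^{-c(\sqrt x-\sqrt{x'})^2/D},\qquad\int_0^\infty G(q,q')\,dx'=1 .
\end{equation}

Since $dA_t=S_t\,dt$ and $x'd\mu=dx'dy'$, the law of $(S_{T(y')},T(y'))$ is $p_t(q,q')\,dx'dt$. This holds for almost every $y'$ by a change of variable, and then for every $y'$ by continuity. Together with the strong Markov property it gives, for $y<\eta<y'$,
\begin{equation}\label{CK}
G(q,q')=\int_0^\infty p_t(q,q')\,dt,\qquad
p_{\,\cdot}(q,q')=\int_0^\infty p_{\,\cdot}\big(q,(\xi,\eta)\big)*p_{\,\cdot}\big((\xi,\eta),q'\big)\,d\xi ,
\end{equation}
where $*$ is convolution in time. These identities hold for almost every $(x',t)$. The pointwise bounds that we deduce from them hold everywhere by continuity.

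\subsection{Time regularity}

The next proof uses a truncated sign multiplier, as in the resolvent estimates for shear flows \cite{Wei}.

\begin{lemma}\label{analytic}
$\|\A P_t\|_{L^2\to L^2}\le C/t$ for $t\ge1$.
\end{lemma}

\begin{proof}
For real $\xi\ne0$ put $m=m(\xi)=\min\{|\xi|,|\xi|^{2/3}\}$ and $L=m^{-1/2}$. Let $u$ be in the domain of $\A$ and $f=(i\xi-\A)u$. We claim that $m\|u\|\le C\|f\|$. By conjugation we may assume $\xi>0$.

The energy identity gives $\lambda\|Xu\|^2\le\|f\|\|u\|$. Taking the Fourier transform in $y$, with frequency $\eta$, we have
\[
i(\xi-e^v\eta)\hat u=\hat f+\p_v\hat F,\qquad F=aXu .
\]
For $\eta>0$, let $v_*=\log(\xi/\eta)$ and let $\psi(v)$ be $(v_*-v)/L$ truncated at $\pm1$. For $\eta\le0$, let $\psi=1$. Then $(\xi-e^v\eta)\psi$ is non-negative, and it is at least $\xi(1-e^{-L})\ge m/2$ where $|\psi|=1$. We test with $\psi\bar{\hat u}$, using a cut-off in $v$ and Fatou's lemma, and take imaginary parts:
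\[
\frac m2\iint_{|\psi|=1}|\hat u|^2\le\|f\|\|u\|+\Lambda\|Xu\|\big(\|Xu\|+\|u\|/L\big).
\]
For each $\eta$, the set $\{|\psi|<1\}$ has length at most $2L$. The inequality $\|h\|_\infty^2\le\|h\|_2\|h'\|_2$ on $\R$ gives $\iint_{|\psi|<1}|\hat u|^2\le2L\|u\|\|Xu\|$. Altogether
\[
m\|u\|^2\le C\|f\|\|u\|+C\sqrt m\,\|u\|\|Xu\|,
\]
and Young's inequality proves the claim.

The boundary of the spectrum consists of approximate eigenvalues, so $i\xi$ belongs to the resolvent set. By a Neumann series, $\|(s-\A)^{-1}\|\le C/m(\xi)$ for $|s-i\xi|\le cm(\xi)$. We may thus move the contour in the Laplace inversion formula for $P_t\A$ to the curve $s=i\xi-cm(\xi)$. This curve passes through $0$, where $(s-\A)^{-1}\A=s(s-\A)^{-1}-1$ stays bounded. We obtain
\[
\|\A P_t\|=\Big\|\frac1{2\pi i}\int se^{st}(s-\A)^{-1}ds\Big\|\le C\int_\R\frac{|\xi|}{m(\xi)}e^{-ctm(\xi)}d\xi\le\frac Ct .
\]
\end{proof}

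Let $\mathcal B(q)=\,]x,2x[\,\times\,]y-x,y+x[$, $f_q=x^{-1}1_{\mathcal B(q)}$ and $\Phi_{q,q'}(t)=\langle f_q,P_tf_{q'}\rangle$.

\begin{lemma}\label{decay}
For $j=0$ and $t>0$, and for $j\ge1$ and $t\ge3j$,
\[
|\Phi_{q,q'}^{(j)}(t)|\le C(xx')^{-1/2}\,t^{-3/2}\,(Cj/t)^j .
\]
\end{lemma}

\begin{proof}
We show that $\|P_tf_q\|\le Cx^{-1/2}t^{-3/4}$ for $t\ge1$. By invariance we take $q=(1,0)$. Let $s=1/t$ and $g=(s-\A)^{-1}f_q$. By \eqref{G} and \eqref{CK},
\[
0\le g\le\int_{\mathcal B(q)}G(\cdot,q')\,d\mu(q')\le\frac C{1+x+|y|},\qquad\text{so that}\qquad\int g^2dy\le\frac C{1+x}.
\]
The function $\psi=\min\{1,\sqrt s\,v_-\}$ vanishes on $\mathcal B(q)$. Testing $(s-\A)g=f_q$ with $\psi^2g$ gives
\[
s\int\psi^2g^2d\mu\le\Lambda\int(X\psi)^2g^2d\mu\le C\sqrt s .
\]
The region $v>-s^{-1/2}$ contributes at most $Cs^{-1/2}$ to $\|g\|^2$. Hence $\|g\|\le Ct^{1/4}$, and Lemma \ref{analytic} gives $\|P_tf_q\|=\|(s-\A)P_tg\|\le Ct^{-3/4}$.

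The same bound holds for $P_t^*$, and for $t\le1$ it is trivial. This proves the case $j=0$. For $j\ge1$ we use Lemma \ref{analytic} in the identity
\[
\Phi^{(j)}_{q,q'}(t)=\big\langle P_{t/3}^*f_q,(\A P_{t/(3j)})^jP_{t/3}f_{q'}\big\rangle .
\]
\end{proof}

Let $d$ be the hyperbolic distance on $\R^+\times\R$. It is invariant under left translations, $\log x$ is $1$-Lipschitz for it, and
\begin{equation}\label{dist}
e^{d(q,q')/2}\asymp(|D|+x+x')/\sqrt{xx'} .
\end{equation}

\begin{lemma}\label{sandwich}
Suppose that $p_t\le F$, where $\log F$ is $\alpha$-Lipschitz for $d$ in each variable. Then $p_{t+2}(q,q')\le C_\alpha e^{-c(x+x')/D}F(q,q')$ for $D>0$.
\end{lemma}

\begin{proof}
Write $p_{t+2}(q,q')=\iint p_1(q,q_1)p_t(q_1,q_2)p_1(q_2,q')\,d\mu\,d\mu$. Only points with $y<y_1<y_2<y'$ contribute. It suffices to prove
\[
\int_{\{y_1<y+D\}}p_1(q,q_1)e^{\alpha d(q,q_1)}d\mu(q_1)\le C_\alpha e^{-cx/D}
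\]
and to apply it also to the adjoint. Take $q=(1,0)$ and $\Psi=\Psi_1(q,q_1)$. By \eqref{basic}, $|\log x_1|,|\log y_1|\le\sqrt\Psi$ and $\Psi\ge1/(eD)-1$. In particular $d(q,q_1)\le C(1+\sqrt\Psi)$. By Theorem \ref{th1} the integrand is at most $C_\alpha e^{-2c\Psi}$. One factor $e^{-c\Psi}$ is integrable, and the other gives the decay in $1/D$.
\end{proof}

By \eqref{H}, $p_t(q,q')\le C\Phi_{(x,y-2x),(x',y'+2x')}(t+2)$ for $t\ge1$. Lemmas \ref{decay} and \ref{sandwich} then give
\begin{equation}\label{onestep}
p_t(q,q')\le Ct^{-3/2}H(q,q')\quad\text{for }t\ge3,\qquad H(q,q'):=(xx')^{-1/2}e^{-c(x+x')/D}.
\end{equation}

\section{Large Times and Proof of the Main Theorem}

When $x$ or $x'$ is much smaller than $D$, the bound \eqref{onestep} is too large by a factor exponential in $\ell$. To correct this we write $T(y')$ as a sum of about $\ell$ conditionally independent times. We shall see that at least half of them typically have a density bounded below by $ct^{-3/2}$, so that the sum behaves like a stable variable of index $1/2$.

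\subsection{Dyadic decomposition of the clock}

Assume $x,x'\le8D$, and normalize $y=0$, $y'=1$. Let $i,i'$ be the least integers $\ge2$ such that $2^{-i}\le x$ and $2^{-i'}\le x'$. Put $n=i+i'\asymp\ell$, and let $\eta_0<\dots<\eta_n$ be the levels
\[
0,\ 2^{-i},\ \dots,\ \tfrac14,\ \tfrac12,\ \tfrac34,\ \dots,\ 1-2^{-i'},\ 1 .
\]
Set $l_0=x$, $l_n=x'$, and $l_k=\min\{\eta_k,1-\eta_k\}$ otherwise. Then $D_k:=\eta_k-\eta_{k-1}\asymp l_{k-1}\asymp l_k$. For all indices $0=k_0<\dots<k_m=n$,
\begin{equation}\label{gaps}
1\le\frac{l_{k_1}\cdots l_{k_{m-1}}}{\prod_{j=1}^m(\eta_{k_j}-\eta_{k_{j-1}})}\le2^{m+1}.
\end{equation}
Indeed, exactly one of the gaps contains $[\frac14,\frac12]$. Each of the others has length between $l/2$ and $l$, where $l$ is the scale $l_k$ of its end point closer to that gap.

Let $q_0=q$, $q_n=q'$, $q_k=(x_k,\eta_k)$ and $\xi_k=x_k/l_k$. For the $k$-th \emph{step}, $1\le k\le n$, put
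\[
G_k=G(q_{k-1},q_k),\quad H_k=H(q_{k-1},q_k),\quad w_k=1+\frac{H_k}{G_k},\quad \nu_k(t)=\frac{p_t(q_{k-1},q_k)}{G_k}.
\]
Choose the \emph{chain} $(x_1,\dots,x_{n-1})$ at random with density $G_1\cdots G_n/G(q,q')$. Given the chain, choose independent times $T_k$ with densities $\nu_k$. We write $\P,\E$ for the joint law and $\P',\E'$ for the law conditional on the chain. By \eqref{CK}, the sum $T=T_1+\dots+T_n$ has density $p_t(q,q')/G(q,q')$, and $G(q,q')\asymp1$ by \eqref{G}. By \eqref{onestep},
\begin{equation}\label{window}
\P'(t\le T_k\le t+1)\le Cw_k(1+t)^{-3/2},\qquad t\ge0 .
\end{equation}
We call step $k$ \emph{good} if $\xi_{k-1},\xi_k\in[1/K,K]$, and we denote by $N$ the number of good steps.

\begin{lemma}\label{good}
One can fix $K=K(\lambda,\Lambda)$ so that the following holds. If $F$ is a set of at most three pairwise non-adjacent steps, possibly empty, and $w_F=\prod_{k\in F}w_k$, then
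\[
\E w_F\le C,\qquad \E[w_F;\,N\le n/2]\le e^{-n}.
\]
\end{lemma}

\begin{proof}
Expand the product $w_F$. It suffices to study the measure obtained from the law of the chain by replacing $G_k$ with $H_k$ for $k\in F$. Note that
\[
H_k\le CD_k^{-1}W(\xi_{k-1})W(\xi_k),\qquad W(\xi)=\xi^{-1/2}e^{-c\xi}.
\]
Integrate out the variables that are not end points of a step in $F$, using the Chapman--Kolmogorov identity for $G$ and then $G\le C/D$. At most six variables remain, and each carries exactly one factor $W$. Since $W$ is integrable, \eqref{gaps} gives the first bound.

For the second, let $e_k=|\sqrt{x_k}-\sqrt{x_{k-1}}|/\sqrt{D_k}$. Both $G_k$ and $H_k\sqrt{\xi_{k-1}\xi_k}$ are at most $CD_k^{-1}e^{-ce_k^2}$. We have $\sqrt{\xi_1}\le C+e_1$ and $\sqrt{\xi_k}\le\sqrt{\xi_{k-1}/2}+e_k$ for $2\le k\le i$, and symmetric inequalities from the other end. Hence $\sum\xi_k\le C(1+\sum e_k^2)$, and our measure is bounded by
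\[
C^n\prod_{k=1}^{n-1}(1+\xi_k^{-1/2})e^{-c\xi_k}\,d\xi_k .
\]
If $N\le n/2$, then at least $n/4$ of the $\xi_k$ lie outside $[1/K,K]$. This event has measure at most $C^n\eps(K)^{n/4}$, where $\eps(K)\to0$ as $K\to\infty$.
\end{proof}

By \eqref{window} and Lemma \ref{good}, $\P(T\ge t)\le\sum_k\E\min\{1,T_k/t\}\le Cnt^{-1/2}$ for $t\ge1$. Since $n\ge4$, there is a constant $C_1$ such that
\begin{equation}\label{half}
\P(N>n/2,\ T<t/4)\ge\tfrac12\qquad\text{for }t\ge C_1\ell^2 .
\end{equation}

\subsection{Lower bound}

\begin{lemma}\label{steplower}
For a good step, $\nu_k(t)\ge ct^{-3/2}$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Let $q^-=(\frac1{16},\frac14)$ and $q^+=(\frac1{16},\frac34)$. Let $\mathcal F$ be the family of the functions $\Phi_{q^-,q^+}$ of all our operators with the given $\lambda,\Lambda$. Translate a good step to the levels $0$ and $1$. By \eqref{H} and $G_k\le C/D_k$, there is $\Phi_k\in\mathcal F$ such that
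\begin{equation}\label{nuPhi}
\nu_k(t)\ge c\,\Phi_k(t-2),\qquad t\ge3 .
\end{equation}
For bounded $t$ the lemma follows from Theorem \ref{th1}. So it suffices to show that $\Phi(t)\ge ct^{-3/2}$ for $\Phi\in\mathcal F$ and large $t$. In Steps 1 and 4 we take $q\in\mathcal B(q^-)$ and $q'\in\mathcal B(q^+)$, and the point $q''$ ranges in $\{x''\le1,\ \frac7{16}<y''<\frac9{16}\}$. Then the decomposition of Section 6.1 applies to the pairs $(q,q'')$ and $(q'',q')$, with $\ell\asymp1+|\log x''|$.

{\bf Step 1.} We first obtain the bound on average. By the semigroup property and \eqref{half}, for a small $\eps$ and all large $\theta$,
\[
\int_0^{2\theta}t\,p_t(q,q')\,dt\ge\int_{|\log x''|<\eps\sqrt\theta}\Big(\int_0^\theta p_s(q,q'')\,ds\Big)\Big(\int_0^\theta p_s(q'',q')\,ds\Big)d\mu(q'')\ge c\sqrt\theta .
\]
Thus the rescaled functions $\Phi^\theta(s)=\theta^{3/2}\Phi(\theta s)$ satisfy $\int_0^2s\,\Phi^\theta(s)\,ds\ge c$.

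{\bf Step 2.} We claim that, for $\Phi,\tilde\Phi\in\mathcal F$, all large $t$, and $3t/4\le t'\le t$,
\begin{equation}\label{conv}
\int_{t/4}^{t/2}\Phi(s-2)\,\tilde\Phi(t'-s-2)\,ds\ge ct^{-2}.
\end{equation}
Otherwise there are sequences of functions and of times $t\to\infty$ along which $t^2$ times the integral tends to $0$. By Lemma \ref{decay}, along a subsequence $\Phi^t$ and $\tilde\Phi^t$ converge locally uniformly on $]0,\infty[$ to non-negative real analytic functions $\varphi,\tilde\varphi$. We may also assume $t'/t\to\sigma$. Since $\Phi^t(s)\le Cs^{-3/2}$, Step 1 and dominated convergence show that neither limit is identically zero. Their zeros are then isolated, so $\int_{1/4}^{1/2}\varphi(s)\tilde\varphi(\sigma-s)\,ds>0$. This is a contradiction.

{\bf Step 3.} Consider any pair $q,q'$ as in Section 6.1, and $t\ge C_1\ell^2$, where we enlarge $C_1$ so that \eqref{conv} applies. The density of $T$ at $t$ is the expectation of the integral of $\prod\nu_k(t_k)$ over the simplex $\{\sum t_k=t\}$. For good steps $j<k$, consider the part of the simplex where $t_j,t_k\ge t/4$ and the other variables have sum less than $t/4$. These parts are disjoint. By \eqref{nuPhi}, \eqref{conv} and \eqref{half},
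\begin{equation}\label{twojumps}
Dp_t(q,q')\ge ct^{-2}\,\E\big[N(N-1);\,T<t/4\big]\ge c\,\ell^2t^{-2}.
\end{equation}

{\bf Step 4.} Restrict the integral $p_{2t}(q,q')=\int p_t(q,q'')p_t(q'',q')\,d\mu(q'')$ to $\eps\sqrt t<|\log x''|<2\eps\sqrt t$. For a small $\eps$ and large $t$, both factors are at least $c/t$ by \eqref{twojumps}. The region has measure $c\sqrt t$. Hence $\Phi(2t)\ge ct^{-3/2}$.
\end{proof}

\begin{proposition}\label{lowerlarge}
There is a constant $C_2$ such that, if $x,x'\le D$ and $t\ge C_2\ell$, then
\[
p_t(q,q')\ge\frac c{Dt}\min\Big\{1,\frac\ell{\sqrt t}\Big\}e^{-C\ell^2/t}.
\]
\end{proposition}

\begin{proof}
Argue as in Step 3 above, with one good step $k$ in place of two. The parts of the simplex where $\sum_{j\ne k}t_j<t/4$ are disjoint. By Lemma \ref{steplower} and \eqref{half},
\begin{equation}\label{onejump}
Dp_t(q,q')\ge ct^{-3/2}\,\E[N;\,T<t/4]\ge c\,\ell\,t^{-3/2}\qquad\text{if }x,x'\le8D,\ t\ge C_1\ell^2 .
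\end{equation}

It remains to consider $D=1$ and $C_2\ell\le t\le C_1\ell^2$. Let $m=\lceil C_3n^2/t\rceil$, with $C_3$ to be chosen. If $C_2$ is large in terms of $C_3$, then $m\le n$. We can then choose $0=k_0<\dots<k_m=n$ with $n/(2m)\le k_j-k_{j-1}\le2n/m$. Apply \eqref{CK} at the levels $\eta_{k_j}$ only. Restrict $x_{k_j}$ to $[l_{k_j}/2,l_{k_j}]$, and the time of passage at $\eta_{k_j}$ to within $t/(4m)$ of $jt/m$.

Each block then has duration between $t/(2m)$ and $3t/(2m)$, and its own parameter $\ell$ is comparable to $n/m$. For large $C_3$, \eqref{onejump} applies to it. Since $t/m\asymp(n/m)^2$, the kernel of the block is at least $c\,(m/t)/(\eta_{k_j}-\eta_{k_{j-1}})$. By \eqref{gaps},
\[
p_t(q,q')\ge c^m\Big(\frac mt\Big)^m\Big(\frac t{2m}\Big)^{m-1}\ge\frac ct\,e^{-C\ell^2/t}.
\]
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{upperwindow}
In the setting of Section 6.1, for $t\ge1$ and $I=[t,t+1]$,
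\[
\P(T\in I)\le Cn\,t^{-3/2}\exp\big(-c\min\{n^2/t,\,n\}\big).
\]
\end{lemma}

\begin{proof}
The probability measure with Laplace transform $e^{-s-\sqrt s}$ is supported in $[1,\infty[$, and its density is at most $Ct^{-3/2}$. By Lemma \ref{steplower}, the law of a good step dominates a fixed multiple of it. Therefore, for $s=\sigma+i\xi$ with $0\le\sigma\le1$ and $|\xi|\le1$,
\[
|\E'e^{-sT_k}|\le1-c+c\,e^{-\mathrm{Re}\sqrt s}\le e^{-c'(\sqrt\sigma+\sqrt{|\xi|})}.
\]
Esseen's inequality \cite{Es} states that a finite positive measure $\nu$ gives mass at most $C\int_{-1}^1|\hat\nu|$ to any unit interval. Let $T'$ be the sum $T$ with at most three terms omitted. We apply the inequality to the law of $T'$ multiplied by $e^{-\sigma T'}$. For every real $u$ we get
\begin{equation}\label{esseen}
\P'(u\le T'\le u+1)\le C(1+N)^{-2}e^{\sigma u-cN\sqrt\sigma}.
\end{equation}
Take $T'=T$ and $\sqrt\sigma=\eps\min\{n/t,1\}$ with a small $\eps$. As $\P(N\le n/2)\le e^{-n}$, we find
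\[
\P(T\in I)\le Cn^{-2}\exp\big(-c\min\{n^2/t,n\}\big).
\]
This proves the lemma for $t\le n^2$.

For $t\ge n^2$ we must show that $\P(T\in I)\le Cnt^{-3/2}$. Splitting $T$ into its even and odd terms, we have
\begin{equation}\label{cube}
t^3\,\P(T\in I)\le4\sum\E[T_hT_jT_k;\,T\in I],
\end{equation}
where the sum is over the triples of indices of equal parity. For such a triple, Lemma \ref{good} applies to $F=\{h,j,k\}$. We claim that
\begin{equation}\label{triple}
\E'[T_hT_jT_k;\,T\in I]\le Cw_F\,t^{3/2}(1+N)^{1-|F|}.
\end{equation}
On the event $T\in I$ all the terms are at most $2t$. By \eqref{window}, for any unit interval $I'\subset\,]-\infty,2t]$,
\[
\E'[T_k^e;\,T_k\le2t]\le Cw_kt^{e-1/2}\quad(e=1,2),\qquad \E'[T_k^e;\,T_k\in I']\le Cw_kt^{e-3/2}\quad(e=2,3).
\]
We use independence. The constraint $T\in I$ can be imposed either on one of the variables indexed by $F$, or on the sum $T'$ of the others, by \eqref{esseen} with $\sigma=0$.
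\begin{itemize}
\item If $|F|=1$, we impose it on $T_k$ and get $Cw_Ft^{3/2}$.
\item If $|F|=3$, we impose it on $T'$ and get $Cw_Ft^{3/2}(1+N)^{-2}$.
\item If $|F|=2$, imposing it on the repeated variable gives $Cw_Ft$, and imposing it on $T'$ gives $Cw_Ft^2(1+N)^{-2}$. We take the geometric mean.
\end{itemize}
This proves \eqref{triple}. By Lemma \ref{good}, its right hand side has expectation at most $Ct^{3/2}n^{1-|F|}$. There are at most $Cn^{|F|}$ triples with a given value of $|F|$. Hence the sum in \eqref{cube} is at most $Cnt^{3/2}$.
\end{proof}

\begin{proposition}\label{upperlarge}
For all $q,q'$ with $D>0$ and all $t\ge3$, with $d=d(q,q')$,
\[
p_t(q,q')\le\frac{C(1+d)}{D\,t^{3/2}}\exp\Big(-c\min\{d^2/t,\,d\}-c\,\frac{x+x'}D\Big).
\]
\end{proposition}

\begin{proof}
Let $\tilde q=(x,y-x)$ and $\tilde q'=(x',y'+x')$. Their levels differ by $D+x+x'$, so Section 6.1 applies to this pair, with $n\asymp1+d$ by \eqref{dist}. For $t\ge1$, \eqref{H}, Lemma \ref{upperwindow} and \eqref{dist} give
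\[
p_t(q,q')\le C\int_{t+2}^{t+3}p_s(\tilde q,\tilde q')\,ds\le\frac{C(1+d)e^{-d/2}}{\sqrt{xx'}\;t^{3/2}}\,e^{-c\min\{d^2/t,\,d\}} .
\]
The logarithm of the right hand side is Lipschitz for $d$ in each variable, uniformly in $t$. We conclude by Lemma \ref{sandwich} and \eqref{dist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By \eqref{basic}, the ratio of the prefactors in \eqref{main1} and \eqref{main2} lies between $e^{-R}$ and $e^{R}$. So Theorem \ref{th1} gives \eqref{main2} up to factors $e^{\pm C(1+\tau)}$. This settles both bounds on bounded time intervals. It also settles the upper bound when $\Psi\ge M\tau$ for a large constant $M$, and the lower bound when $\Psi\ge\delta\tau$ for any fixed $\delta>0$. In the remaining cases we normalize $D=1$ and write $q'=(x_0,y_0)$, so that $x_0\Gamma=p_\tau(q,q')$.

Let $\tau\ge3$ and $\Psi\le M\tau$. By Lemma \ref{Psilarge}, $\ell\le C\tau$. By \eqref{dist},
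\[
\ell-C\le d\le\ell+2\log(1+x+x_0)+C .
\]
Proposition \ref{upperlarge} and Lemma \ref{Psilarge} thus give $p_\tau\le C\ell\tau^{-3/2}e^{-c\Psi}$. Since $\ell/\sqrt\tau\le C\sqrt{1+\Psi}$, this is the upper bound, with a smaller $c$.

Let $\tau\ge1/\delta$ and $\Psi\le\delta\tau$, so that $\ell\le C\sqrt\delta\,\tau$. Put
\[
\hat x=\min\{x,\tfrac14\},\quad\hat x_0=\min\{x_0,\tfrac14\},\quad \hat q=(\hat x,y+\hat x),\quad\hat q'=(\hat x_0,y_0-\hat x_0).
\]
By \eqref{H} and Lemma \ref{Psilarge}, $p_\tau(q,q')\ge e^{-C(1+x+x_0)}p_{\tau-2}(\hat q,\hat q')$. The levels of $\hat q$ and $\hat q'$ differ by a number in $[\frac12,1]$, and the parameter $\ell$ of this pair is comparable to the original one. For small $\delta$, Proposition \ref{lowerlarge} applies to it. Lemma \ref{Psilarge} then gives the lower bound.
\end{proof}

\section{Counterexamples}

The first example exploits anomalous self-similar exponents, a phenomenon known from Barenblatt's equation \cite{KPV}. The treatment of the potential in self-similar variables is in the spirit of \cite{KZ}.

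\begin{proof}[Proof of Proposition \ref{counter}, {\rm i)}]
Let $\chi_0\in C_0^\infty(\R)$ be even and equal to $1$ on $[-2,2]$. For small $\eps\ne0$ of either sign, put
\[
\phi(\xi)=e^{-\xi^2/4}+\eps\chi_0(\xi),\qquad\gamma=\frac1{2(1+\eps\sqrt e)},\qquad\alpha=-\frac{\gamma\phi+\xi\phi'/2}{\phi''}.
\]
The only zeros of $\phi''$ are the simple zeros $\pm\sqrt2$. We have
\[
(1-\alpha)\phi''=(\gamma-\tfrac12)e^{-\xi^2/4}+\eps(\chi_0''+\xi\chi_0'/2+\gamma\chi_0),
\]
and on $[-2,2]$ this equals $(\gamma-\frac12)(e^{-\xi^2/4}-e^{-1/2})$. Hence $\alpha$ is smooth and $\|\alpha-1\|_\infty=O(\eps)$.

Let $m(\xi)=\exp\int_0^\xi\frac{\xi'}{2\alpha}\,d\xi'$ and $\mathcal Hf=-m^{-1}(m\alpha f')'$. Integration by parts gives $\int\xi^2f^2m\le C\int f'^2m$, so $\mathcal H$ has compact resolvent in $L^2(m)$. Differentiating the identity $\alpha\phi''+\xi\phi'/2+\gamma\phi=0$, we get
\[
\mathcal H\phi'=\beta\phi',\qquad\beta=\gamma+\tfrac12 .
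\]
Since $\phi'>0$ on $]-\infty,0[$ and $\phi'(0)=0$, the number $\beta$ is the first Dirichlet eigenvalue of $\mathcal H$ on this half-line. It is therefore the limit, as $M\to\infty$, of the first eigenvalues $\beta_M$ of $\mathcal H+M1_{\{\xi>0\}}$ on $\R$. It is also the infimum of the first Dirichlet eigenvalues $\beta_I$ on compact intervals $I\subset\,]-\infty,0[$.

Take $a=\alpha(v/\sqrt t)$ for $t\ge1$, $a=1$ for $t<1$, and $z_0=(1,0,1)$. The positive function
\[
U(v,t)=\int_{-\infty}^0e^yp(e^v,y,t;z_0)\,dy
\]
solves $\p_tU=\p_v(a\p_vU)-e^vU$. By Lemma \ref{Psilarge}, for large $t$ the upper bound in \eqref{main2} would give $U\le C/t$ everywhere. The lower bound would give $U\ge c/t$ for $-2\le v/\sqrt t\le-1$.

With $s=\log t$, the function $V(\xi,s)=U(\xi\sqrt t,t)$ solves
\[
\p_sV=-\mathcal HV-te^{\xi\sqrt t}\,V .
\]
For small $\eps$ we have $m\le e^{\xi^2/3}$ and, by Theorem \ref{th1}, $V\le C_se^{-\xi^2/5}$. Thus $V\in L^2(m)$, locally uniformly in $s>0$.

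If $\eps<0$, then $\beta>1$, and we choose $M$ with $\beta_M>1$. For $t\ge M$ the energy inequality gives $\|V\|_{L^2(m)}\le Ct^{-\beta_M}$. So the lower bound fails.

If $\eps>0$, then $\beta<1$, and we choose $I$ and $\beta'$ with $\beta_I<\beta'<1$. The potential tends to $0$ uniformly on $I$. Comparison with the first Dirichlet eigenfunction gives $V\ge ct^{-\beta'}$ at the midpoint of $I$. So the upper bound fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}, {\rm ii)}]
Let $\alpha:[0,\infty[\,\to[\lambda,\Lambda]$ be smooth with $\alpha(0)=\lambda$, and let $\pi(\xi)=\exp(-\int_0^\xi1/\alpha)$. Fix $s>0$ and a compact interval $I\subset\R^+$. Let $\kappa$ be the minimum over $H_0^1(I)$ of
\[
\mathcal Q(\phi)=\int\big(\alpha\xi\phi'^2+s\phi^2/\xi\big)\pi\,d\xi\Big/\int\phi^2\pi\,d\xi ,
\]
and let $\phi$ be a positive minimizer. Given a large $\eta$, choose a coefficient $a$ as in Section 5 that equals $\alpha(x/y)$ on $\Omega=\{1\le y\le\eta,\ x/y\in I\}$. The Euler equation of $\phi$ says that $u=y^\kappa\phi(x/y)$ solves $\A u=su$ in $\Omega$.

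Start the diffusion at $q=(x,1)$, with $x$ interior to $I$, and stop the martingale $e^{-st}u(S_t,A_t)$ at the exit from $\Omega$. Using \eqref{main2} and $\Psi_t\ge\log^2(x'/x)/t$, we obtain
\[
\phi(x)\le\eta^\kappa\max\phi\int_{\eta I}\int_0^\infty e^{-st}p_t\big(q,(x',\eta)\big)\,dt\,dx'\le\eta^{\kappa-2\sqrt{c^+s}+o(1)},\qquad\eta\to\infty .
\]
Hence $2\sqrt{c^+s}\le\kappa$.

Let $I$ increase to $\R^+$, and use cut-offs of $\xi^\sigma$ as test functions, with $\sigma=\sqrt{s/\lambda}$. This gives $2\sqrt{c^+s}\le\mathcal Q(\xi^\sigma)$. As $s\to0$, the numerator of $\mathcal Q(\xi^\sigma)$ is
\[
s\int(1+\alpha/\lambda)\,\xi^{2\sigma-1}\pi\,d\xi\sim s/\sigma=\sqrt{\lambda s},
\]
and the denominator tends to $\int\pi$. Thus $2\sqrt{c^+}\le\sqrt\lambda/\int\pi$. If $\alpha=\Lambda$ outside a small neighborhood of $0$, then $\int\pi$ is as close to $\Lambda$ as we wish.
\end{proof}

\end{document}
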